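\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand\F{\mathbb{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newenvironment{proof}{\par\noindent{\bf Proof.~}}{\par\vspace{0.5em}}

\title{Perfect Burst-Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every prime power $q$, every $b$, and every sufficiently large $r$,
there is a linear $q$-ary perfect code of redundancy $r$ that corrects one burst
of length at most $b$. For given $q$ and $b$, this determines the lengths of perfect
burst-correcting codes up to finitely many cases.
\end{abstract}

A $b$-burst is an error confined to $b$ consecutive positions. Counting syndromes shows
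that a linear $q$-ary code of length $n$ and redundancy $r$ that corrects one $b$-burst satisfies
\begin{equation}\label{bound}
 n\le \frac{q^{r-b+1}-1}{q-1}+b-1,
\end{equation}
and equality means that the code is perfect. For $b=1$, equality is attained by the Hamming codes.
For $b=q=2$, Etzion \cite{Et01} constructed perfect codes of every redundancy $r\ge5$.
That work leaves open the existence of perfect codes for longer bursts
(for background, see \cite{Et22}), and to our knowledge no infinite family has been found
for any $b\ge3$. Here we answer this question for all $b$ and $q$.

The closest general result is due to Abdel-Ghaffar, McEliece, Odlyzko, and van Tilborg
\cite{AMOT}, with a nonbinary version in \cite{AG}. For every $b$, they obtain infinitely many
cyclic codes whose length is $b-1$ less than the bound (\ref{bound}).
These codes leave $q^{b-1}-1$ nonzero syndromes unused even when end-around bursts are counted.
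The difficulty is to use those syndromes too.

Our construction resembles in two respects Krotov's description \cite{Kro} of the $Z_4$-linear extended
perfect codes. There, the columns of the check matrix represent the orbits of a group of
multipliers, namely $\{1,-1\}$, so that each required syndrome occurs exactly once.
Also, the codes are built inductively: the syndrome group gains a direct factor, and each
column is repeated with all values of the new component (this step goes back to Mollard \cite{Mol}).
Both devices have analogues here, with the elements of norm $1$ in a field extension as multipliers.
The ring $Z_4$ itself is not needed.

In \S\,\ref{s2} we partition the vectors outside a subspace into syndromes of closed sequences of columns.
In \S\,\ref{s3} we cover the whole space by closed sequences and one long open sequence.
In \S\,\ref{s4} we join them into a single check matrix and obtain the main result,
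Theorem~\ref{main}. In \S\,\ref{s5} we derive the possible lengths and some tilings of $Z^n$.

\subsection*{Remarks on related results}
Choosing elements in prescribed cyclotomic classes is Wilson's method \cite{Wil}.
It is combined with Weil's estimate in \cite{AMOT} and \cite{BP}, and
Proposition~\ref{norms} is a standard count of this kind.
In \S\,\ref{s3} we follow a scheme from design theory: find a solution with integer coefficients
by alternating sums, as in \cite{GJ}, and then remove the overlaps by exchanges, as in \cite{Kee}.
Perfect codes for bursts of errors of limited magnitude are studied in \cite{WS}.

\section{Main concepts and notations}\label{s1}

Throughout, $q$ is a power of a prime $p$, and $b\ge2$.
All spaces are over $\F_q$ and have finite dimension unless stated otherwise.
A code $C\subset\F_q^n$ is a {\it perfect $b$-burst-correcting code} if every word has a unique
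representation $x+e$, where $x\in C$ and the support of $e$ lies in $b$ consecutive positions.

A {\it walk} in a space $V$ is either a finite sequence $(h_1,\ldots,h_n)$ of vectors
(an {\it open} walk of length $n$) or a sequence $(h_i)_{i\in Z}$ with a specified period $\ell$
(a {\it closed} walk of length $\ell$).
A {\it pattern} of a walk is a nonzero family of scalars $f_i$, indexed by its positions,
whose support lies in $b$ consecutive positions. For a closed walk, we identify patterns that differ
by a shift through a multiple of $\ell$. So a closed walk has $(q-1)q^{b-1}\ell$ patterns.
The {\it syndrome} of a pattern is $\sum f_ih_i$.
A family of walks {\it covers} a vector as many times as this vector occurs as a syndrome.

A family of walks is a {\it packing} if it does not cover $0$ and covers no vector twice.
A walk that forms a packing by itself is called a {\it path} if it is open and a {\it cycle} if it is closed.
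The set of its syndromes is denoted by $S(\cdot)$.
A packing {\it partitions} the set of vectors that it covers.
The definitions give the following.

\begin{lemma}\label{check}
If a path $(h_1,\ldots,h_n)$ partitions $V\setminus\{0\}$, then the matrix with columns $h_i$
is a check matrix of a perfect $b$-burst-correcting code of redundancy $\dim V$.
\end{lemma}

A map is {\it homogeneous} if it commutes with multiplication by $\F_q^*$.
A positive integer $c$ is {\it admissible} if $c\equiv1\pmod{2(q-1)}$.
Given an admissible $c$ and a positive integer $s$, we put
$$k=\F_{q^s},\qquad K=\F_{q^{cs}},\qquad \Gamma=\{y\in K: N(y)=1\},$$
where $N:K\to k$ is the norm. The norm is homogeneous, because $a^c=a$ for $a\in\F_q$.
The group $\Gamma$ is cyclic of odd order $1+q^s+\ldots+q^{(c-1)s}$,
and its cosets in $K^*$ are the sets $N^{-1}(z)$, $z\in k^*$.
It acts linearly on $K$, and on any product $U\times K$ by $\gamma(g,y)=(g,\gamma y)$.
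We identify $U$ with $U\times\{0\}$.

We need two known facts.

\begin{lemma}[Weil, see {\cite[Theorem 5.41]{LN}}]\label{weil}
Let $\chi_1,\ldots,\chi_M$ be nontrivial multiplicative characters of a finite field $K$, with $\chi_j(0)=0$,
and let $y_1,\ldots,y_M\in K$ be distinct. Then
$\bigl|\sum_{x\in K}\prod_j\chi_j(x+y_j)\bigr|\le(M-1)\sqrt{|K|}$.
\end{lemma}

\begin{lemma}[\cite{Ber}]\label{bertram}
Every even permutation of $m$ points is a product of two cyclic permutations of length $m$.
\end{lemma}

\section{A construction of partitions into cycles}\label{s2}

\begin{proposition}\label{norms}
Let $y_1,\ldots,y_M\in K$ be distinct, let $z_1,\ldots,z_M\in k^*$, and let $c\ge6M$.
Then more than $\sqrt{|K|}$ elements $x\in K$ satisfy $N(x+y_j)=z_j$ for all $j$.
\end{proposition}
\begin{proof}
Put $\lambda=|k^*|$. The number of solutions equals
$$\lambda^{-M}\sum_{\chi_1,\ldots,\chi_M}\ \sum_{x\ne-y_1,\ldots,-y_M}\ \prod_j
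\chi_j(N(x+y_j))\,\overline{\chi_j(z_j)},$$
where the $\chi_j$ run over the characters of $k^*$.
If all of them are trivial, the inner sum is $|K|-M$.
Otherwise, by Lemma~\ref{weil}, its absolute value is at most $(M-1)\sqrt{|K|}+M$.
So there are at least $|K|/\lambda^M-(M-1)\sqrt{|K|}-2M$ solutions.
It remains to note that $|K|/\lambda^M\ge 2^{c/2-M}\sqrt{|K|}\ge4M\sqrt{|K|}$.
This proves Proposition~\ref{norms}.
\end{proof}

\begin{corollary}\label{embed}
Let $D$ be a space, let $\nu:D\setminus\{0\}\to k^*$ be homogeneous, and let $c\ge6|D|$.
Then $D$ can be identified with a subspace of $K$ so that $N=\nu$ on $D\setminus\{0\}$.
\end{corollary}
\begin{proof}
Suppose that a subspace $D'$ is already embedded, and take $v\in D\setminus D'$.
By Proposition~\ref{norms}, there is $x$ with $N(x+y)=\nu(v+y)$ for all $y\in D'$.
These norms are nonzero, so $x\notin D'$. Send $v$ to $x$.
By homogeneity, $N=\nu$ on the enlarged subspace, and we repeat the step.
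This proves Corollary~\ref{embed}.
\end{proof}

\begin{proposition}\label{uniform}
Let $\dim U=b-1$ or $\dim U\ge2b-1$. Let $Q_1,\ldots,Q_t,W_0$ be closed walks in $U$, where $t\ge0$
and $W_0$ has a marked run of $b-1$ zeros. For every sufficiently large $s$, one can insert a block of terms
after this run so that the resulting closed walk $W$, together with $Q_1,\ldots,Q_t$,
covers each vector of $U$ exactly $q^s-1$ times.
\end{proposition}
\begin{proof}
Consider the de Bruijn digraph with vertex set $U^{b-1}$ and arc set $U^b$.
Counting the occurrences of each $b$-tuple turns a family of closed walks into a circulation on this digraph.
The circulation determines how often each vector is covered.
The circulation $J$ equal to $1$ on all arcs covers each vector $(q-1)\mu$ times,
where $\mu=q^{b-1}|U|^{b-1}$ is a power of $p$.

We next find a circulation $J'\ge0$ that covers each vector $(q-1)u$ times, where $p\nmid u$.
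Write $U=E\times\F_q^d$ with $\dim E=b-1$. Choose $m\in\{b-1,b\}$ not divisible by $p$.
Let $(e_i)$ have period $m$, the period being a basis of $E$, followed by the sum of this basis if $m=b$.
Any $b-1$ consecutive terms form a basis. Hence the patterns whose last nonzero entry is
at a given position cover each vector of $E$ exactly $q-1$ times. For $d=0$ we are done, with $u=m$.
For $d\ge b$, identify $\F_q^d$ with $\F_{q^d}$, take a primitive element $\alpha$, and use the closed walks
$(e_i,z\alpha^i)$ of length $u=m(q^d-1)$, one for each $z\in\F_{q^d}$.
Since $\alpha$ has degree at least $b$, every pattern has $\sum f_i\alpha^i\ne0$.
So the second component of its syndrome runs over $\F_{q^d}$ together with $z$, as required.

Write $(q^s-1)/(q-1)=x\mu+yu$ with integers $x,y$ and $0\le y<\mu$. Then $x\to\infty$ as $s\to\infty$.
Subtract the circulations of $Q_1,\ldots,Q_t,W_0$ from $xJ+yJ'$.
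For large $s$ the difference is positive on all arcs, so it comes from one Euler tour.
Splice this tour into $W_0$ at the marked occurrence of the vertex $(0,\ldots,0)$.
This proves Proposition~\ref{uniform}.
\end{proof}

\begin{theorem}\label{complete}
Let $\dim U=b-1$ or $\dim U\ge2b-1$. Let $\cP$ be a packing in $U\times D$ that covers no vector of $U$,
and fix a cyclic order of its paths. Let $c\ge6\max(|D|,q^{2b})$ be admissible.
Then, for every sufficiently large $s$, the space $D$ can be identified with a subspace of $K$ so that
$(U\times K)\setminus U$ is partitioned by
\begin{itemize}
\item[\rm a)] the cycles $\gamma Q$, where $\gamma\in\Gamma$ and $Q$ is a cycle of $\cP$, and
\item[\rm b)] one more cycle, of length at least $4b$, which contains the paths of $\cP$
as disjoint segments in the given order.
\end{itemize}
\end{theorem}
\begin{proof}
By Corollary~\ref{embed}, we can embed $D$ in $K$ so that $N$ restricts to an injective linear map $D\to k$.
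The map
$$\bar N:U\times K^*\to U\times k^*,\qquad \bar N(g,y)=(g,N(y)),$$
is homogeneous, and its fibres are the orbits of $\Gamma$. It is injective on the syndromes of $\cP$.

{\it First components.}
Let $Q_1,\ldots,Q_t$ be the projections to $U$ of the cycles of $\cP$.
Write down the projections of its paths in the given order, each followed by $4b$ zeros,
and close this sequence up to get $W_0$. If there are no paths, take just $4b$ zeros.
Apply Proposition~\ref{uniform} with a run of zeros inside one of these gaps.
We obtain a closed walk $W=(g_i)$ of length $\ell\ge4b$.

{\it Labels.}
Each $g\in U$ is the syndrome of exactly $|k^*|$ patterns of $Q_1,\ldots,Q_t,W$.
We label these patterns bijectively by the elements of $k^*$.
A pattern that comes from a member of $\cP$ has a syndrome $(g,y)$ there, and it gets the label $N(y)$.
This partial labelling is homogeneous, and it is injective for each $g$.
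We complete it to a homogeneous one. For $g\ne0$, complete it for one vector of each line and extend by scalars.
For $g=0$, match the remaining orbits of $\F_q^*$, which acts freely both on patterns and on $k^*$.

{\it Second components.}
Let $\gamma_0$ generate $\Gamma$. We look for $y_i\in K$ with $y_{i+\ell}=\gamma_0y_i$ such that
\begin{equation}\label{label}
 N\Bigl(\sum f_iy_i\Bigr)\mbox{ is the label of }f,\quad\mbox{for every pattern $f$ of }W.
\end{equation}
Shifting $f$ through $\ell$ does not change this condition.
At the positions of one period that come from the paths, let $y_i$ be the second components of those paths.
Then (\ref{label}) holds for the patterns supported on positions defined so far.
We define the other values one residue modulo $\ell$ at a time, and keep the following property:
\begin{itemize}
\item[$(*)$] for each undefined position, the defined values at distance less than $b$ from it
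are linearly independent.
\end{itemize}
At the start these values are, up to a common factor, the second components of at most $b-1$
consecutive terms of one path. They are independent because the path covers no vector of $U$.

Let $i$ be an undefined position. By homogeneity, it suffices to satisfy (\ref{label})
for the patterns with $f_i=1$ whose other support positions are defined.
There are at most $q^{2b}$ of them. Each requires $N(y_i+w)$ to have a given nonzero value,
and the elements $w$ are distinct by $(*)$.
Proposition~\ref{norms} gives more than $\sqrt{|K|}>q^{4b}$ solutions $y_i$.
We choose one outside the span of the defined values at distance at most $2b-2$ from $i$.
This preserves $(*)$.

The closed walk $((g_i,y_i))$ has length $\ell|\Gamma|$. Its syndromes are the images under $\Gamma$
of the syndromes of one period. By (\ref{label}), the syndromes of one period and those of the cycles of $\cP$
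are mapped by $\bar N$ bijectively onto $U\times k^*$.
So together they contain exactly one vector from each orbit of $\Gamma$ on $U\times K^*$.
This proves Theorem~\ref{complete}.
\end{proof}

\section{Partitions with one long path}\label{s3}

Put $L=2b-1$, and call a cycle of length $L$ an {\it $L$-cycle}.
Any $L$ linearly independent vectors, arranged cyclically, form an $L$-cycle.
We write $[X]$ for the indicator function of a set $X$.
Let $\Omega$ be a space of infinite dimension, and let $\cL$ be the additive group of integer-valued functions
generated by the functions $[S(Q)]$, where $Q$ is an $L$-cycle in $\Omega$.
Sorting the patterns of a cycle $Q=(h_i)$ by their last nonzero entry gives
\begin{equation}\label{windows}
 [S(Q)]=\sum_{i\bmod L}\bigl([\langle h_{i-b+1},\ldots,h_i\rangle]-[\langle h_{i-b+1},\ldots,h_{i-1}\rangle]\bigr),
\end{equation}
where the two spans have dimensions $b$ and $b-1$.

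\begin{proposition}\label{lattice}
Let $j\in\{b,b-1\}$. Then $[T]-[T']\in\cL$ for any two subspaces $T,T'\subset\Omega$ of dimension $j$.
\end{proposition}
\begin{proof}
We treat $j=b$ first and $j=b-1$ afterwards.
It suffices to consider the case $\dim(T\cap T')=j-1$.

Suppose that $j\ge2$. Write $T=\langle x,\bar u,y\rangle$ and $T'=\langle x',\bar u,y\rangle$,
where $\bar u$ is a list of $j-2$ vectors. Put $y'=x-x'$.
Each of the four lists
$$(x,\bar u,y),\qquad(x',\bar u,y),\qquad(x,\bar u,y'),\qquad(x',\bar u,y')$$
is independent. Append to each the same $L-j$ vectors, chosen independent modulo $T+T'$.
We obtain four $L$-cycles. Add the equalities (\ref{windows}) for them with the signs $+,-,-,+$.

A span cancels unless its window contains both variable positions.
If $j=b$, only the window formed by the first $j$ positions contains both.
If $j=b-1$, the spans of dimension $b$ cancel modulo $\cL$ by the case already treated,
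and again only this window remains. In both cases,
$$[T]-[T']-[\langle x,\bar u,y'\rangle]+[\langle x',\bar u,y'\rangle]\in\cL.$$
The last two subspaces coincide, which gives the claim.

If $j=1$, then $b=2$, and we subtract (\ref{windows}) for two $L$-cycles that differ in one term.
The spans of dimension $2$ cancel modulo $\cL$, and the claim follows.
This proves Proposition~\ref{lattice}.
\end{proof}

\begin{proposition}\label{exchange}
Let $Q$ and $Q'$ be $L$-cycles in a space $V$. There are a space $V'\supset V$, a set $Z\subset V'\setminus V$,
and two packings of $L$-cycles that partition, respectively,
$$Z\cup(S(Q)\setminus S(Q'))\qquad\mbox{and}\qquad Z\cup(S(Q')\setminus S(Q)).$$
\end{proposition}
\begin{proof}
Since $|S(Q)|=|S(Q')|$, there is a homogeneous bijection
$\theta:S(Q')\setminus S(Q)\to S(Q)\setminus S(Q')$.
Take $s\ge\dim V$, an admissible $c\ge6|V|$, and an injective linear map $\rho:V\to k$.
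Put $\nu=\rho\theta$ on $S(Q')\setminus S(Q)$, and $\nu=\rho$ on the other nonzero vectors.
Then $\nu$ maps each of $S(Q)$ and $S(Q')$ bijectively onto $R=\rho(S(Q))$, and
$\nu^{-1}(R)=S(Q)\cup S(Q')$.

By Corollary~\ref{embed}, we may assume that $V\subset K$ and $N=\nu$ on $V\setminus\{0\}$.
Then both $\{\gamma Q\}_{\gamma\in\Gamma}$ and $\{\gamma Q'\}_{\gamma\in\Gamma}$ partition $N^{-1}(R)$,
and this set meets $V$ in $S(Q)\cup S(Q')$. Put $V'=K$ and $Z=N^{-1}(R)\setminus V$.
The required packings are $\{\gamma Q'\}_{\gamma\ne1}$ and $\{\gamma Q\}_{\gamma\ne1}$.
This proves Proposition~\ref{exchange}.
\end{proof}

Fix a path $P=(h_1,\ldots,h_{L+b-1})$ with linearly independent terms in $\Omega$, and put
$$E=\langle h_1,\ldots,h_{b-1}\rangle,\qquad X=S(P)\setminus E.$$
Thus $P$ partitions $(E\setminus\{0\})\cup X$.

\begin{proposition}\label{absorb}
There are a space $V\supset E\cup X$, a set $Y\subset V\setminus(E\cup X)$, and packings $\cA$ and $\cB$ of $L$-cycles
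such that $\cA$ partitions $X\cup Y$, $\cB$ partitions $Y$, and $|\cA|=|\cB|+1$ is odd.
\end{proposition}
\begin{proof}
The function $[X]$ is a sum of $L$ differences of the same form as in (\ref{windows}).
By Proposition~\ref{lattice}, it is congruent modulo $\cL$ to $[S(Q)]$ for any $L$-cycle $Q$.
So $[X]\in\cL$, that is,
\begin{equation}\label{signed}
 [X]=\sum_{Q\in\cA}[S(Q)]-\sum_{Q\in\cB}[S(Q)]
\end{equation}
for some finite multisets $\cA,\cB$ of $L$-cycles.
Let $V_0$ be a space of finite dimension that contains $P$ and all these cycles. Start with $V=V_0$.

Suppose that a cycle $Q'\in\cB$ covers a vector of $V_0$. By (\ref{signed}), some $Q\in\cA$ covers it too.
Apply Proposition~\ref{exchange} in the current space $V$.
Replace $Q$ by the first packing, $Q'$ by the second, and $V$ by $V'$.
The equality (\ref{signed}) is preserved.
The multiplicity with which $\cB$ covers an old vector does not increase, and it decreases for the chosen vector.
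Each new vector is covered by $\cB$ at most once.

After finitely many steps, $\cB$ covers nothing in $V_0$ and covers no vector twice.
So it partitions a set $Y$ disjoint from $V_0$, and $\cA$ partitions $X\cup Y$ by (\ref{signed}).
Counting vectors gives $|\cA|=|\cB|+1$.
If $|\cA|$ is even, enlarge $V$ by $L$ new basis vectors and add the cycle that they form to both packings.
This proves Proposition~\ref{absorb}.
\end{proof}

\begin{theorem}\label{longpath}
There is an admissible $c_1\ge q^{2b}$ with the following property. For every sufficiently large $s$,
the nonzero vectors of a space of dimension $b-1+c_1s$ are partitioned by one path and an odd number of cycles,
all of length at least $2b-1$.
\end{theorem}
\begin{proof}
In Proposition~\ref{absorb}, write $V=E\times D$. Fix an admissible $c_1\ge6\max(|D|,q^{2b})$,
and apply Theorem~\ref{complete} with $U=E$ and $\cP=\cA$.
We obtain a partition of $(E\times K)\setminus E$ by $|\Gamma||\cA|+1$ cycles, which include those of $\cA$.
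Replace $\cA$ by $\cB$ and the path $P$.
The new packing covers the same vectors and, in addition, $E\setminus\{0\}$.
It has $|\Gamma||\cA|$ cycles, and this number is odd.
This proves Theorem~\ref{longpath}.
\end{proof}

\section{An inductive construction of perfect codes}\label{s4}

\begin{theorem}\label{join}
Let $\dim U\ge2b-1$, and let $U\setminus\{0\}$ be partitioned by one path and an odd number of cycles,
all of length at least $2b-1$. Let $c\ge6q^{2b}$ be admissible.
Then, for every sufficiently large $s$, the nonzero vectors of $U\times K$ are partitioned by a single path.
\end{theorem}
\begin{proof}
Number the given walks by $j=1,\ldots,t$, where $t$ is even.
In the $j$th walk choose consecutive terms $g_{j,1},\ldots,g_{j,2b-2}$.
Let $D=\F_{q^b}$, and let $\tau$ be a primitive element of $D$. Then $\sum f_i\tau^i\ne0$ for every pattern $f$.
For $a\in D$ put
$$P_{j,a}=\bigl((g_{j,i},a\tau^i)\bigr)_{i=1}^{2b-2}.$$
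The paths $P_{j,a}$ with $a\ne0$ form a packing in $U\times D$ that covers no vector of $U$.
By Theorem~\ref{complete}, they are disjoint segments of a cycle that partitions $(U\times K)\setminus U$.
They occur in any cyclic order $\sigma$ that we wish; it is chosen below.
This cycle and the $t$ given walks partition $(U\times K)\setminus\{0\}$, and $P_{j,0}$ is a segment of the $j$th walk.

{\it Switching.}
Cut these walks in the middle of every segment $P_{j,a}$, $a\in D$, and call this cut $(j,a)$.
Glue the piece that ends at $(j,a)$ to the piece that begins at $(j,a+1)$.
Only the patterns with support on both sides of a cut are affected, and they lie within the $2b-2$ terms around it.
Fix $j$ and such a pattern $f$, and put $g=\sum f_ig_{j,i}$.
Its syndromes before and after the switching are
$$\Bigl(g,\ a\sum_i f_i\tau^i\Bigr)\qquad\mbox{and}\qquad
\Bigl(g,\ a\sum_i f_i\tau^i+\sum_{i\ge b}f_i\tau^i\Bigr),\qquad a\in D.$$
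Both run over $\{g\}\times D$. So the new walks also partition $(U\times K)\setminus\{0\}$.

{\it Connectedness.}
Join the end of the given path formally to its beginning, so that all walks are closed.
Let $I$ be the set of cuts $(j,a)$ with $a\ne0$. We regard $\sigma$ as a cyclic permutation of $I$
and extend it by fixing every $(j,0)$. The piece that begins at a cut $x$ ends at $\sigma(x)$.
After the switching, it is followed by the piece that begins at $\pi\sigma(x)$, where $\pi(j,a)=(j,a+1)$.

Let $\pi'$ be the permutation of $I$ obtained by deleting the points $(j,0)$ from the cycles of $\pi$.
The cycles of $\pi\sigma$ arise from those of $\pi'\sigma$ by inserting each $(j,0)$ before $(j,1)$.
So it suffices to make $\pi'\sigma$ a single cycle on $I$.
For each $j$, the permutation $\pi'$ has $q^b/p$ cycles on $q^b-1$ points.
The number $q^b-1-q^b/p$ is odd for odd $p$, and also for $p=2$, since then $q^b\ge4$.
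As $t$ is even, $\pi'$ is an even permutation.
By Lemma~\ref{bertram}, $\pi'=\sigma'\sigma^{-1}$ for some cyclic permutations $\sigma,\sigma'$ of $I$.
With this choice of $\sigma$, all pieces form one closed walk. Removing the formal joint leaves one path.
This proves Theorem~\ref{join}.
\end{proof}

\begin{theorem}\label{main}
For every prime power $q$ and every $b\ge2$ there is $r_0$ such that, for every $r\ge r_0$,
there exists a linear $q$-ary perfect $b$-burst-correcting code of redundancy $r$ and length
$$n=\frac{q^{r-b+1}-1}{q-1}+b-1.$$
\end{theorem}
\begin{proof}
Take $c_1$ from Theorem~\ref{longpath}, and put $c_2=6(q-1)c_1+1$.
This number is admissible, coprime to $c_1$, and greater than $6q^{2b}$.
By Theorems~\ref{longpath} and~\ref{join} and Lemma~\ref{check}, there is a perfect code of redundancy
$$r=b-1+c_1s_1+c_2s_2$$
whenever $s_1$ is large enough and $s_2$ is large enough in terms of $s_1$.
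Let $s_1$ take $c_2$ consecutive large values. Then $c_1s_1$ takes every residue modulo $c_2$,
so all sufficiently large $r$ are obtained.
An open walk of length $n\ge b$ has $q^{b-1}-1+(n-b+1)(q-1)q^{b-1}$ patterns.
Equating this number to $q^r-1$ gives the length.
This proves Theorem~\ref{main}.
\end{proof}

\noindent{\bf Remark.} The value of $r_0$ given by the proof is very large.
We do not determine which small redundancies are possible.

\section{The possible lengths and tilings of $Z^n$}\label{s5}

\begin{corollary}\label{lengths}
Fix $q$ and $b$, and let $n$ be sufficiently large. A perfect $b$-burst-correcting code in $\F_q^n$,
linear or not, exists if and only if $1+(q-1)(n-b+1)$ is a power of $q$.
\end{corollary}
\begin{proof}
Sufficiency is Theorem~\ref{main}. Conversely, the number $q^{b-1}(1+(q-1)(n-b+1))$ of correctable errors,
including the zero one, must divide $q^n$. So the second factor is a power of $p$.
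It is congruent to $1$ modulo $q-1$, and hence is a power of $q$.
This proves Corollary~\ref{lengths}.
\end{proof}

Let $B(n,b,m_+,m_-)$ be the set of vectors in $Z^n$ with entries in $[-m_-,m_+]$ and support in $b$
consecutive positions, where $m_+,m_-\ge0$. This is the ball of non-cyclic bursts of limited magnitude from \cite{WS}.

\begin{corollary}\label{tilings}
Let $q=m_++m_-+1$ be a prime power, and let $n$ be a length from Theorem~\ref{main}.
Then translates of $B(n,b,m_+,m_-)$ tile $Z^n$. If $q$ is prime, there is a lattice tiling.
\end{corollary}
\begin{proof}
Identify $Z_q$ with $\F_q$ by a bijection: the identity if $q$ is prime, and, for example, the Gray map if $q=4$.
The set of positions in which two words differ does not depend on this identification.
So every word of $Z_q^n$ is uniquely a codeword plus a word supported in $b$ consecutive positions.
The latter has a unique representative in $B(n,b,m_+,m_-)$.
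Hence the preimage of the code in $Z^n$ is the required set of translations, and it is a lattice if $q$ is prime.
This proves Corollary~\ref{tilings}.
\end{proof}

\end{document}
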